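\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\S}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cg}{\mathfrak g}
\newcommand{\va}{\mathsf a}
\newcommand{\np}{\mathfrak n}
\newcommand{\spo}{\mathfrak s}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\wS}{\widetilde\Sigma}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Willmore minimizers of genus one with boundary]{A Marques--Neves inequality with boundary and the Plateau--Douglas problem for the Willmore energy in genus one}
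\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-planar smooth Jordan curve in $\R^3$ of total curvature at most $6\pi-\pi^2$ bounds a smooth embedded surface that minimizes the Willmore energy among immersed surfaces of genus one, the conormal being free. We also find planar curves with this property whose total curvature is arbitrarily close to $2\pi$.

The main tool is a sharp inequality: an orientable surface of positive genus spanning a round circle has conformal Willmore energy at least $2\pi^2-2\pi$, whatever its conormal. Such a surface cannot in general be closed up at no cost. We prove the inequality by means of a new five-parameter canonical family, built in the cyclic cover of the complement of the circle.
\end{abstract}

\maketitle

\noindent\textbf{MSC Codes (2020):} Primary: 49Q10, 53C42. Secondary: 49Q20, 53A31, 58E12.

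\section{Introduction}

\noindent Let $\Sigma_\cg$ be the compact connected orientable surface of genus $\cg$ with one boundary component, and let $\Gamma\subset\R^3$ be a smooth Jordan curve. A \emph{surface of genus $\cg$ spanning $\Gamma$} is a smooth immersion of $\Sigma_\cg$ that maps $\partial\Sigma_\cg$ diffeomorphically onto $\Gamma$. We write $H$ for the average of the principal curvatures, $\sff$ for the second fundamental form and $k_g$ for the geodesic curvature of the boundary, and we set
\[
\cW(\Sigma)=\int_\Sigma H^2,\qquad G(\Sigma)=\int_{\partial\Sigma}k_g,\qquad \cE=\cW+G .
\]
By the Gauss--Bonnet theorem $\cE$ is M\"obius invariant. For a surface in the round $\S^3$ it equals $\int_\Sigma(1+H^2)+\int_{\partial\Sigma}k_g$.

The Plateau--Douglas problem for the Willmore energy, posed by Pozzetta \cite{Po}, asks whether
\begin{equation}\label{problem}
m_\cg(\Gamma):=\inf\{\cW(\Sigma)\mid \Sigma\text{ has genus $\cg$ and spans }\Gamma\}
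\end{equation}
is attained. Two further quantities will appear. The first is
\[
e_1:=2\pi^2-4\pi,
\]
the energy of a Clifford torus inverted at one of its points. The second is the \emph{visual angle} $\va(\Gamma)$, the supremum over $x\notin\Gamma$ of the length of the radial projection of $\Gamma$ to the unit sphere about $x$. It never exceeds the total curvature of $\Gamma$ \cite{EWW}.\\

\noindent For closed surfaces, minimizers exist in every genus by the work of Simon \cite{Si} and Bauer--Kuwert \cite{BK}. Marques and Neves \cite{MN} proved that $\cW\ge2\pi^2$ in positive genus, and Ni and Wang \cite{NW} recently extended this to tori in any codimension. Boundary value problems go back to Nitsche \cite{Ni}. Sch\"atzle \cite{Sc} constructed branched solutions with clamped data, Da Lio, Palmurella and Rivi\`ere \cite{DPR} treated clamped discs of given area, and Novaga and Pozzetta \cite{NP} found connected minimizers with no control on the genus.

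For \eqref{problem}, the paper \cite{Po} considers planar curves. Its existence results concern a class of branched varifolds, and they assume that two infima coincide. The non-planar case is proposed there as an open direction \cite[Remark 1.7]{Po}.\\

\noindent A minimizing sequence for \eqref{problem} may shrink a handle to a point. At an interior point this costs at least $e_1$, by \cite{MN}. At a point of $\Gamma$ the blow-up spans a straight line, and its conormal may vary along that line, so it cannot be completed by a half-plane. Our first result shows that the cost is nevertheless the same.

\begin{thm}\label{thm1}
Let $\Sigma$ be a surface of genus $\cg\ge1$ spanning a round circle $\Gamma$. Then
\[
\cW(\Sigma)+G(\Sigma)\ge 2\pi^2-2\pi .
\]
The constant is optimal for $\cg=1$. Moreover $m_1(\Gamma)=e_1$, and this infimum is not attained.
\end{thm}

\begin{proof}
Combine Theorem \ref{embedded}, Lemma \ref{nonemb} and Corollary \ref{corcircle}.
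\end{proof}

\noindent With this inequality we can solve the minimization problem.

\begin{thm}\label{thm2}
Let $\Gamma\subset\R^3$ be a smooth Jordan curve.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item If $\Gamma$ is not planar and $\va(\Gamma)\le6\pi-\pi^2$, then $m_1(\Gamma)<e_1$, and $m_1(\Gamma)$ is attained by an embedded surface which is smooth up to the boundary. This applies to every non-planar curve of total curvature at most $6\pi-\pi^2\approx2.86\,\pi$.
\item The same conclusion holds for certain planar curves of total curvature arbitrarily close to $2\pi$.
\item For any $\cg\ge1$, if $m_\cg(\Gamma)<e_1$ and $m_\cg(\Gamma)+2\va(\Gamma)<8\pi$, then $m_\cg(\Gamma)$ is attained by a smooth embedded surface.
\end{enumerate}
\end{thm}

\begin{proof}
Item (iii) is Proposition \ref{exist}. Items (i) and (ii) are proved in Subsection \ref{data}.
\end{proof}

\noindent The proof of Theorem \ref{thm1} follows the min-max scheme of \cite{MN}, which rests on Ros' estimate \cite{Ros} for the area of parallel surfaces. Closing $\Sigma$ with a spherical cap creates a crease, and the parallel surfaces of a crease are too large. We therefore lift $\Sigma$ to the cyclic cover of the complement of the circle. There we truncate it by two caps, which rotate about the circle as the distance parameter grows. The area gained on these caps is paid for exactly by the part of $\Sigma$ that they hide.

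The use of rotating hemispheres comes from Hardt and Simon \cite{HS}. The closest construction known to us is the two-parameter family of Bernstein and Ketover \cite{BeKe} for non-orientable surfaces spanning a circle. Their family detects the Euler number, which vanishes in our situation. Three comments are in order.

\begin{remark}\label{gap}
It is asserted in \cite[Theorem 1.3]{Po} that $m_\cg=\beta_\cg-4\pi$ for a circle, where $\beta_\cg$ is the least energy of a closed surface of genus $\cg$. Together with \cite{MN}, this would imply Theorem \ref{thm1}. However, the argument in the arXiv version of \cite{Po} appears to be incomplete.

The last step in the proof of Theorem 2.1 there replaces surfaces with $G\ge2\pi-\varepsilon$ by surfaces with $G=2\pi$, which can be closed up by a plane. But the M\"obius maps that make $G$ close to $2\pi$ only concentrate the oscillation of the conormal near one point. They do not lower the conformal energy needed to remove that oscillation. The value of the infimum for a line, and the treatment of handles collapsing at the boundary, depend on this step. We use none of these statements. Theorem \ref{thm1} establishes the assertion for $\cg=1$.
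\end{remark}

\begin{remark}
For a circle and $\cg\ge2$ we obtain only $e_1\le m_\cg\le\beta_\cg-4\pi$. This is what prevents us from extending Theorem \ref{thm2}(i) to higher genus.
\end{remark}

\begin{remark}
The planar curves in Theorem \ref{thm2}(ii) are not convex. It is natural to ask whether $\cW(\Sigma)+2\int_\Gamma|\vec k|\ge2\pi^2$ for every surface of positive genus spanning any curve $\Gamma$. This would give $m_1=e_1$ for all convex planar curves. We have not been able to prove it.
\end{remark}

\subsection*{Organization}
Section 2 contains the canonical family and the proof of the inequality for embedded surfaces. In Section 3 we complete the proof of Theorem \ref{thm1} and record some density bounds. Section 4 is devoted to Theorem \ref{thm2}. The results quoted from the literature are stated in Appendix A.

\section{Circular boundary datum}

\subsection{The cyclic cover}
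Write $\S^3=\{(w,\zeta)\in\C^2:|w|^2+|\zeta|^2=1\}$, with poles $\spo=(0,1)$ and $\np=(0,-1)$, and let $C=\{\zeta=0\}$. Off $C$ put $\zeta=-\rho e^{-i\theta}$ with $\rho>0$. The round metric is then $\rho^2(g_{\mathbb H}+d\theta^2)$, where $g_{\mathbb H}$ is the hyperbolic metric on a hemisphere $\{\theta=\mathrm{const}\}$.

We identify this hemisphere with the Poincar\'e disc $\D$. The universal cover of $\S^3\setminus C$ is $M=\D\times\R$, and its horizontal slices will be called \emph{pages}. For $x=(z_0,\theta_0)\in M$, the map
\[
h_x(z,\theta)=\Big(\frac{z-z_0}{1-\bar z_0z},\ \theta-\theta_0\Big)
\]
is the lift of a M\"obius transformation preserving $C$.

For $R\in(0,\pi/2]$ put $c=\cos R$. Let $C_R$ be the circle $\gamma(\sigma)=(\sin R\,e^{i\sigma},c)$, with unit normals
\[
n_\alpha=(c\cos\alpha\,e^{i\sigma},\ -\sin R\cos\alpha+i\sin\alpha).
\]
Let $\pi_R:M\to\S^3\setminus C_R$ be the covering map followed by the M\"obius dilation that fixes $\spo,\np$ and takes $C$ to $C_R$. The round metric pulls back to
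\begin{equation}\label{gR}
g_R=\Big(\frac{\rho\sin R}{1-c\rho\cos\theta}\Big)^2(g_{\mathbb H}+d\theta^2).
\end{equation}
The page $\{\theta=\alpha\}$ is mapped to the spherical cap that leaves $C_R$ in the direction $n_\alpha$. The pages $\{\theta=\pm\pi\}$ are both mapped to the totally geodesic disc of radius $R$ about $\spo$, whose area is $2\pi(1-c)$.

In this section $\Sigma\subset\S^3$ is an embedded surface of genus $\cg\ge0$ spanning $C$. A loop in the interior of $\Sigma$ can be pushed off $\Sigma$, so it does not link $C$. Hence the interior of $\Sigma$ lifts to a surface $\wS\subset M$. Near $\partial\D$ the lift is the graph of a function that is smooth up to $\partial\D$, and we denote its boundary values by $\theta(\sigma)$. The lift separates $M$ into an open set $X$ below it and an open set $Y$ above it. Let $N$ be the unit normal pointing into $Y$.

The inner conormal of $\pi_R(\wS)$ is $n_{\theta(\sigma)}$, so $k_g=-\cot R\cos\theta(\sigma)$. Therefore, in the metric $g_R$,
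\begin{equation}\label{energy}
\int_{\wS}(1+H^2)=\cE(\Sigma)+c\int_0^{2\pi}\cos\theta(\sigma)\,d\sigma .
\end{equation}

For $\varphi\in[0,\pi/2]$, the map $\pi_R$ is injective on the sector $S_\varphi=\{|\theta|<\pi-\varphi\}$. We let $L_\varphi=\S^3\setminus\pi_R(S_\varphi)$. This is a closed lens bounded by two caps, and it lies in $\overline B_R(\spo)$. Given $\tau\in[0,1]$, define $t$ and $\varphi$ by
\begin{equation}\label{tphi}
t=\tau\Big(\frac\pi2-R\Big),\qquad \sin\varphi=\tan t\,\tan R .
\end{equation}
For $R=\pi/2$ we take the limiting value $\sin\varphi=\tau$. Set
\[
E(Y;R,\tau)=\big\{y\in\S^3:\ \dist\big(y,\ \S^3\setminus\pi_R(Y\cap S_\varphi)\big)>t\big\},
\]
and define $E(X;R,\tau)$ in the same way.

These sets depend continuously on the data in $L^1$, for the following reason. The closed null set $Z=\pi_R(\wS\cap S_\varphi)\cup\partial L_\varphi$ varies continuously in the Hausdorff distance. The set $E$ consists of the points of $\pi_R(Y\cap S_\varphi)$ at distance greater than $t$ from $Z$. Finally, the level sets of $\dist(\cdot,Z)$ are null.

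\subsection{The area estimate}

\begin{prop}\label{area}
For all $R\in(0,\pi/2]$ and $\tau\in[0,1]$, the sets $E(X;R,\tau)$ and $E(Y;R,\tau)$ have perimeter at most $\cE(\Sigma)+2\pi$.
\end{prop}

\noindent We begin with the part of $\wS$ lying below all the sectors. Areas and curvatures refer to $g_R$.

\begin{lemma}\label{pit}
Let $Q=\wS\cap\{\theta\le-\pi\}$ and $P=\overline Y\cap\{\theta=-\pi\}$. Then
\[
|P|+c\int_{\{\theta(\sigma)\le-\pi\}}(1+\cos\theta(\sigma))\,d\sigma\le\int_Q(1+H^2).
\]
\end{lemma}

\begin{proof}
Write $g_R=e^{2v}\hat g$ with $v=\log\frac{1+c\rho}{1-c\rho\cos\theta}$. Then $\hat g=g_D+f^2d\theta^2$, where $g_D$ is the metric of the disc $\{\theta=-\pi\}$ and
\[
f=\frac{\rho\sin R}{1+c\rho}=\frac{\cos r-c}{\sin R}.
\]
Here $r$ is the distance from the centre of that disc.

The sectional curvatures of this warped product lie between $1$ and $\cos r/(\cos r-c)\ge1$. The vertical projection onto $\{\theta=-\pi\}$ is $1$-Lipschitz for $\hat g$, and the projection of $Q$ covers $P$.

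Let $\hat K$ be the sectional curvature of $\hat g$ on the tangent planes of $\wS$. By the Gauss equation and the conformal invariance of the trace-free second fundamental form,
\[
(1+H^2)\,dA=(\hat K+\hat H^2)\,d\hat A-\Delta_{\wS}v\,dA\ \ge\ d\hat A-\Delta_{\wS}v\,dA .
\]
Both $v$ and $dv$ vanish on $\{\theta=-\pi\}$, so $v\mathbf 1_Q$ is of class $C^{1,1}$ on $\Sigma$. Near the boundary we have $v=c\rho(1+\cos\theta)+O(\rho^2)$. The divergence theorem, applied in the metric $g_{\pi/2}$, gives
\[
-\int_Q\Delta_{\wS} v\,dA=c\int_{\{\theta(\sigma)\le-\pi\}}(1+\cos\theta(\sigma))\,d\sigma .
\]
Integrating the pointwise inequality over $Q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{area}]
By the symmetry $\theta\mapsto-\theta$ it suffices to consider $E=E(Y;R,\tau)$. By lower semicontinuity we may assume $R<\pi/2$ and $0<\tau<1$. For $s\in[0,t]$ define $\varphi(s)$ by $\sin\varphi(s)=\tan s\tan R$, and put
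\[
L(s)=L_{\varphi(s)},\qquad \alpha_s=\frac\pi2-\varphi(s).
\]
An open ball disjoint from $L(s)$ has a unique lift to $S_{\varphi(s)}$. We call the ball \emph{free} if this lift lies in $Y$.

\smallskip
\emph{Step 1: the points at distance $s$ from $L(s)$.} The two caps bounding $L(s)$ have mean curvature $\cot R\sin\varphi(s)=\tan s$. Thus, for $s>0$, the lens is the intersection of two balls of radius $\pi/2-s$, and in particular it is convex. The set $\{\dist(\cdot,L(s))=s\}$ consists of the \emph{band}
\[
\cos s\,\gamma(\sigma)+\sin s\,n_\alpha,\qquad|\alpha|\le\alpha_s,
\]
and of two totally geodesic \emph{faces}, parallel to the caps.

Evaluating the band at $\alpha=\pm\alpha_s$, and using $\cos\alpha_s=\tan s\tan R$, one finds that the faces are
\begin{equation}\label{faces}
y^\pm(w,s)=\big(w,\ q\,e^{\pm i\vartheta(s)}\big),\qquad q=\sqrt{1-|w|^2}\ \ge\ q_s,
\end{equation}
where
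\[
\sin\vartheta(s)=\frac{\sin s}{c},\qquad q_s=\frac{\sqrt{c^2-\sin^2s}}{\cos s}=c\sin\alpha_s .
\]
Write $w=|w|e^{i\sigma}$. The area element of a face is $dq\,d\sigma$, independently of $s$. Since $\vartheta'=1/q_s$, we have
\begin{equation}\label{speed}
\partial_sy^\pm=\lambda\,\mathbf e,\qquad \lambda=q/q_s\ge1,
\end{equation}
where $\mathbf e$ is a unit normal of the face.

\smallskip
\emph{Step 2: decomposition of $\partial E$.} If $y\in\partial E$, then $B_t(y)$ is free. Up to a null set, one of the following cases occurs.
\begin{enumerate}[label=(\alph*)]
\item $\dist(y,L(t))>t$. The ball then touches $\wS$ at a point $x$, and $y=\exp_x(tN)$.
\item $y$ lies on the band.
\item $y=y^\pm(w,t)$ with $q>q_t$.
\end{enumerate}
In case (c), let $s_0\ge0$ be the first time at which $q\ge q_{s_0}$. Let $s\ge s_0$ be the infimum of the times $s'$ such that $B_{s''}(y^\pm(w,s''))$ is free for all $s''\in[s',t]$. There are three possibilities.
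\begin{enumerate}[label=(c\arabic*)]
\item $s>s_0$. The ball $B_s(y^\pm(w,s))$ is free and its closure misses $C_R$. By the minimality of $s$ it touches $\wS$ at a point $x$, so $y^\pm(w,s)=\exp_x(sN)$.
\item $s=s_0>0$. The ball $B_s(y^\pm(w,s))$ is free and tangent to $C_R$ at $\gamma(\sigma)$, with inner normal $n_{\pm\alpha_s}$.
\item $s=s_0=0$. The point of the page $\{\theta=\pm\pi\}$ over $y^\pm(w,0)$ belongs to $\overline Y$.
\end{enumerate}
Case (c3) contributes an area of at most $2\pi(1-c)$ on the face $+$, and at most $|P|$ on the face $-$.

\smallskip
\emph{Step 3: cases (a) and (c1).} The contact points $x$ lie in $\wS\cap S_0$, and each is used only once. To see this, note that the balls $B_s(\exp_x(sN))$ increase with $s$. Suppose that the closure of one of them meets $L(s)$ at a point off $C_R$. That point is interior to $L(s')$ for every $s'>s$, so all the later balls meet the corresponding lens. Hence $x$ occurs in (c1) for at most one time and one sign, and in that event it does not occur in (a).

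At a contact point with a free ball of radius $s$, the Jacobian of $x\mapsto\exp_x(sN)$ is a product of two nonnegative factors. With a suitable sign for the principal curvatures $k_1,k_2$,
\begin{equation}\label{ros}
J_s=(\cos s+k_1\sin s)(\cos s+k_2\sin s)\le(\cos s+H\sin s)^2\le1+H^2 .
\end{equation}
This controls case (a).

In case (c1), let $N_s$ be the velocity of the normal geodesic at time $s$, and let $\mu=\langle N_s,\mathbf e\rangle$. Here $\lambda>1\ge|\mu|$. By the implicit function theorem, the equation $\exp_x(sN)=y^\pm(w,s)$ locally determines $s$ and $w$ as smooth functions of $x$. Differentiating it and using \eqref{speed}, we get
\[
\partial_wy^\pm\,dw=A\,dx+(N_s-\lambda\mathbf e)\,ds ,
\]
where $A:T_x\wS\to N_s^\perp$ has Jacobian $J_s$. So the left side is the projection of $A\,dx$ onto $\mathbf e^\perp$ along $N_s-\lambda\mathbf e$. This projection multiplies areas by $|1-\lambda\mu|/(\lambda-\mu)$. The factor is at most $1$, because
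\[
(\lambda-\mu)^2-(1-\lambda\mu)^2=(\lambda^2-1)(1-\mu^2)\ge0 .
\]
By \eqref{ros} and the area formula, cases (a) and (c1) together contribute at most $\int_{\wS\cap S_0}(1+H^2)$.

\smallskip
\emph{Step 4: cases (b) and (c2).} A ball tangent to $C_R$ at $\gamma(\sigma)$ with inner normal $n_\alpha$ contains the directions $n_\beta$ with $|\beta-\alpha|<\pi/2$. It can therefore be free only if
\begin{equation}\label{angle}
\alpha\ge\theta(\sigma)+\pi/2 .
\end{equation}
We parametrize case (c2) by $\sigma$ and $\alpha=\pm\alpha_{s_0}$, so that $\alpha_t<|\alpha|<\pi/2$. Since $q=c\sin|\alpha|$, the area element is $c\cos\alpha\,d\alpha\,d\sigma$. On the band $|\alpha|\le\alpha_t$, and the area density is
\[
\sin t\,(\cos t\sin R+c\sin t\cos\alpha)=c\cos\alpha-c\cos^2t\,(\cos\alpha-\cos\alpha_t)\le c\cos\alpha .
\]
Integrating over the angles allowed by \eqref{angle}, the two cases contribute at most $\int_0^{2\pi} b(\theta(\sigma))\,d\sigma$, where
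\[
b(\theta)=\begin{cases}0&\theta\ge0,\\ c(1-\cos\theta)&-\pi\le\theta\le0,\\ 2c&\theta\le-\pi .\end{cases}
\]

\smallskip
\emph{Step 5: conclusion.} Add the contributions and use Lemma \ref{pit}. Since
\[
b(\theta)-c(1+\cos\theta)\mathbf 1_{\{\theta\le-\pi\}}\le c(1-\cos\theta),
\]
we obtain
\[
\mathcal H^2(\partial E)\le\int_{\wS}(1+H^2)+2\pi(1-c)+c\int_0^{2\pi}(1-\cos\theta(\sigma))\,d\sigma .
\]
By \eqref{energy}, the right side equals $\cE(\Sigma)+2\pi$.
\end{proof}

\subsection{The canonical family}
Let $\mathfrak B$ be the space of round balls of $\S^3$, including $\emptyset$ and $\S^3$. It is the suspension of $\S^3$, hence a $4$-sphere.

\begin{thm}\label{embedded}
If $\Sigma$ is embedded and $\cg\ge1$, then $\cE(\Sigma)+2\pi\ge2\pi^2$.
\end{thm}

\begin{proof}
Put $\Lambda=\cE(\Sigma)+2\pi$. We construct a family to which Theorem \ref{minmax} applies, with all perimeters at most $\max\{\Lambda,4\pi\}$.

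\smallskip
\emph{Step 1: sweepouts.} For $\tau=1$ we have $L_\varphi=\overline B_R(\spo)$, so $E(\,\cdot\,;R,1)$ lies in the hemisphere $B_{\pi/2}(\np)$. For $\tau\in[1,2]$ let $E(\,\cdot\,;R,\tau)$ be its image under the map that reads $y\mapsto(2-\tau)y$ in stereographic coordinates from $\spo$. This map is $1$-Lipschitz on the hemisphere, so the perimeter bound persists. Define
\[
F(X;R,\tau)=\begin{cases}E(X;R,-\tau)&-2\le\tau\le0,\\ \S^3\setminus E(Y;R,\tau)&0\le\tau\le2 .\end{cases}
\]
At $\tau=0$ the two expressions agree up to a null set. Thus $F$ is a continuous path from $\emptyset$ to $\S^3$. By Proposition \ref{area} and M\"obius invariance, $\Per F(h_xX;R,\tau)\le\Lambda$ for all $x\in M$.

\smallskip
\emph{Step 2: compactification.} Give $M$ the metric $g_{\mathbb H}+d\theta^2$. As $x\to(e^{i\sigma},\theta_0)\in\partial\D\times\R$, the surface $h_x\wS$ converges locally smoothly to the page at height $\theta(\sigma)-\theta_0$. In particular $\wS$ has a tubular neighbourhood of fixed width $2\varepsilon<1$.

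Let $d(x)$ be the signed distance from $\wS$, positive in $Y$. If $|d(x)|<\varepsilon$, let $x_R$ be the point on the same normal geodesic at signed distance
\[
d_R=\operatorname{sign}(d)\,\min\Big\{|d|,\ \tan R\,\tan\frac{\pi|d|}{2\varepsilon}\Big\}.
\]
Otherwise let $x_R=x$ and $d_R=d$. Note that $x_R=x$ for $R$ near $\pi/2$. Set
\[
\Phi(x,R,\tau)=F(h_{x_R}X;R,\tau).
\]
If $\wS$ is the page $\{\theta=0\}$, this depends on $x$ only through its height $\beta$, and we denote it by $\Phi_0(\beta,R,\tau)$. The sets $\Phi_0$ are invariant under the rotations of $w$. Their perimeter is at most $4\pi$, since a hemisphere has $\cE=2\pi$.

The family $\Phi$ extends continuously to $\partial\D\times\R$ by
\[
\Phi\big((e^{i\sigma},\theta_0),R,\tau\big)=\Phi_0(\theta_0-\theta(\sigma),R,\tau).
\]
It also extends continuously to $R=0$. Indeed, as $R\to0$ the lens shrinks to $\spo$. At the same time $\pi_R$, composed with the dilation by $R$ at $(0,0)\in M$, converges to the inverse stereographic projection $\R^3\to\S^3\setminus\{\spo\}$.

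If $|d(x)|<\varepsilon$, the set $h_{x_R}X$ therefore becomes the ball corresponding to the half-space
\begin{equation}\label{halfspace}
\{y\in\R^3:\ \langle y,n\rangle<-k\},\qquad k=\tan\frac{\pi d(x)}{2\varepsilon}.
\end{equation}
Here $n=dh_p(N(p))\in\S^2$, and $p\in\wS$ is the point nearest to $x$. If $|d(x)|\ge\varepsilon$, the limit is the ball of radius $0$ about $\spo$ or the ball of radius $\pi$ about $\np$, corresponding to $k=\pm\infty$. These limits are locally uniform on $\overline\D\times\R$, by the smooth convergence noted above.

For $|\tau|\le1$, the set $\Phi(x,0,\tau)$ is the concentric ball whose radius is increased by $\tau\pi/2$, truncated to $[0,\pi]$. For $|\tau|>1$ it is a M\"obius image of such a ball. So $\Phi(x,0,\tau)\in\mathfrak B$ in all cases.

\smallskip
\emph{Step 3: the end $R=\pi/2$.} Here $t=0$. Choose $b_0$ with $|\theta|<b_0$ on the closure of $\wS$. For $b\in[0,b_0]$ let
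\[
X^b=(X\cup\{\theta<-b\})\cap\{\theta<b\}.
\]
Truncating $\theta$ to an interval is a $1$-Lipschitz map for $g_{\pi/2}$, and $h_x\partial X^b$ lies in the image of $h_x\wS$ under such a map. By \eqref{energy}, its area is at most $\cE(\Sigma)$.

Intersecting either side of $h_x\partial X^b$ with $S_\varphi$ adds portions of two hemispheres to the boundary. One portion has area at most $2\pi$. The other is covered by the vertical projection of the part of $h_x\partial X^b$ outside $S_\varphi$. Hence
\[
\Per F(h_xX^b;\pi/2,\tau)\le\Lambda .
\]
We attach this family to $\Phi$ at $R=\pi/2$, letting $b$ decrease from $b_0$ to $0$. Over $\partial\D$ it is given by $\Phi_0$, with $\theta(\sigma)$ truncated to $[-b,b]$. At $b=0$ it is $\Phi_0(\theta_0,\pi/2,\tau)$.

\smallskip
\emph{Step 4: the boundary.} Restrict $x=(z,\theta_0)$ to $\overline\D\times[-\ell,\ell]$, where $\ell=b_0+\pi+1$. The parameter space is now a closed $5$-ball.

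Extend $\theta(\sigma)$ to a continuous function $\bar\theta:\overline\D\to(-b_0,b_0)$. Let $\beta$ be $\theta_0$ minus the truncation of $\bar\theta(z)$ to $[-b,b]$, with $b=b_0$ outside the attached part. On every boundary face other than $\{R=0\}$ we have
\[
\Phi=\Phi_0(\beta,R,\tau).
\]
On the faces $\theta_0=\pm\ell$ this holds because the sector misses both surfaces. On the faces $\tau=\pm2$ both sides are constant.

Along these faces we attach the homotopy $\Phi_0(\beta,sR,\tau)$, with $s$ decreasing from $1$ to $0$. It is stationary where $R=0$. The resulting family maps the boundary of a $5$-ball into $\mathfrak B$. Outside the original face $\{R=0\}$, its boundary values are balls invariant under the rotations of $w$.

\smallskip
\emph{Step 5: the degree.} Let $n_0\in\S^2$ be a non-vertical regular value of the map $n:\wS\to\S^2$. Consider the hemisphere given by \eqref{halfspace} with $n=n_0$ and $k=0$. It is not invariant under the rotations of $w$. Its preimages in the boundary are therefore exactly the points with $R=0$, $\tau=0$, $x\in\wS$ and $n(x)=n_0$.

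Near these points $(n,k,\tau)$ are local coordinates on $\mathfrak B$. So, up to sign, the boundary degree is the degree of $n$, a map which tends to the vertical direction at $\partial\wS$.

The map $n$ differs from the Euclidean Gauss map of $\wS\subset\D\times\R\subset\R^3$ by a positive rescaling of the horizontal component. Extend $\wS$ by a graph that is horizontal outside a compact set. The extended surface has total Gauss curvature $-4\pi\cg$, so the degree is $\pm\cg\ne0$.

Theorem \ref{minmax} now gives $\max\{\Lambda,4\pi\}\ge2\pi^2$, and hence $\Lambda\ge2\pi^2$.
\end{proof}

\section{Lower bound estimates and consequences}

\noindent Self-intersections are handled by the argument of Li and Yau \cite{LY}; compare \cite{BeKe,Po}.

\begin{lemma}\label{nonemb}
A non-embedded surface spanning a round circle has $\cE\ge6\pi>2\pi^2-2\pi$.
\end{lemma}

\begin{proof}
Work in $\S^3$ with boundary $C$, and dilate at a multiple point. If that point is not on $C$, the areas have lower limit at least $8\pi$, while $\int k_g\ge-2\pi$. If it is on $C$, the dilations preserve $C$. Then $k_g=0$, and the areas have lower limit at least $6\pi$.
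\end{proof}

\begin{cor}\label{corcircle}
If $\Gamma$ is a round circle, then $m_1(\Gamma)=e_1$, and the infimum is not attained.
\end{cor}

\begin{proof}
Since $G\le2\pi$, Theorem \ref{embedded} and Lemma \ref{nonemb} give $m_1\ge e_1$. Inserting a small inverted Clifford torus in the flat disc gives $m_1\le e_1$ \cite[Remark 1.2]{Po}. As $\cE\le\cW+2\pi$, this also shows that the constant in Theorem \ref{thm1} is optimal.

A surface with $\cW=e_1$ must have $G=2\pi$, and from here one argues as in \cite{Po}. The surface joins the exterior of the disc in a $C^{1,1}$ way. An inversion turns the union into a closed torus of energy $2\pi^2$ containing a piece of a round sphere. This torus is a minimizer, hence analytic \cite{Ri08}, which is impossible.
\end{proof}

\begin{cor}\label{line}
Let $\Sigma$ be a smooth, connected, orientable, properly immersed surface of positive genus in $\R^3$. Suppose that, outside a ball, it coincides either with a plane or with a half-plane. In the first case assume that it has no boundary, and in the second that it spans the line bounding the half-plane. Then $\cW(\Sigma)\ge e_1$.
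\end{cor}

\begin{proof}
Invert at a point off $\Sigma$. In the first case we obtain a closed surface of energy $\cW(\Sigma)+4\pi$, and \cite{MN} applies. In the second case we obtain a smooth surface spanning a circle. By Gauss--Bonnet it has $\cE=\cW(\Sigma)+2\pi$, and Theorem \ref{thm1} applies.
\end{proof}

\noindent Now let $\Gamma$ be any smooth Jordan curve. Let $V$ be a compactly supported integral varifold with mean curvature in $L^2$ and boundary measure $\nu\,\mathcal H^1\llcorner\Gamma$, where $|\nu|\le1$ and $\nu\perp\Gamma$. The monotonicity formula with boundary (see \cite{Ri13,NP}) bounds the density of $V$ by
\begin{equation}\label{mono}
4\pi\,\Theta(V,x)\le\cW(V)+2\int_\Gamma\frac{\langle\nu,y-x\rangle}{|y-x|^2}\,d\mathcal H^1(y).
\end{equation}

\begin{lemma}\label{density}
If $\cW(V)+2\va(\Gamma)<8\pi$, then $\Theta(V,x)<2$ for $x\notin\Gamma$, and $\Theta(V,x)<3/2$ for $x\in\Gamma$.
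\end{lemma}

\begin{proof}
As in \cite{EWW}, the integral in \eqref{mono} is at most the length of the radial projection of $\Gamma$ from $x$. For $x\notin\Gamma$ this length is at most $\va(\Gamma)$.

For $x\in\Gamma$ it is at most $\va(\Gamma)-\pi$. To see this, approach $x$ along a normal direction. A shrinking arc about $x$ then subtends an angle tending to $\pi$, and Fatou's lemma applies to the rest of the curve.
\end{proof}

\section{Varifold approach to existence results}

\subsection{The direct method}
We use Simon's ambient method \cite{Si}, which was adapted to boundaries in \cite{Sc,Po}. The new ingredient is the use of Corollary \ref{line} at boundary points.

\begin{prop}\label{exist}
If $m_\cg(\Gamma)<e_1$ and $m_\cg(\Gamma)+2\va(\Gamma)<8\pi$, then $m_\cg(\Gamma)$ is attained by an embedded surface which is smooth up to the boundary.
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} Let $\Sigma_k$ be a minimizing sequence. By Lemma \ref{density} its terms are eventually embedded.

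Since $e_1<4\pi$, inequality \eqref{mono} bounds the distance from any point of $\Sigma_k$ to $\Gamma$. The monotonicity formula then gives $|\Sigma_k\cap B_r(x)|\le Cr^2$ for all balls. Gauss--Bonnet bounds $\int|\sff_k|^2$.

Passing to a subsequence, $\Sigma_k$ converges to an integral varifold $V$, and the supports converge in the Hausdorff distance. We have $\cW(V)\le m_\cg$, so Lemma \ref{density} applies to $V$. We may also assume that $|\sff_k|^2\,\mathcal H^2\llcorner\Sigma_k$ converges weakly to a finite measure $\omega$.

\smallskip
\emph{Step 2: cutting near a point.} Fix $\xi\in\operatorname{spt}V$ and $\eta>0$. Take $r$ small, and then $k$ large. Balls are centred at $\xi$. The $\omega$-measure of $B_{4r}\setminus\{\xi\}$ tends to $0$ with $r$.

If $\xi\in\Gamma$, we first map $\Gamma\cap B_{4r}$ into its tangent line by a diffeomorphism $T$ with $|DT-I|\le Cr$ and $|D^2T|\le C$. This changes the curvature integrals by $O(r)$. We then double the surface by the half-turn about that line. The double is of class $C^{1,1}$.

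Apply Lemma \ref{graphs} in small balls covering the shell $B_{2r}\setminus B_{r/2}$, together with the monotonicity formula. As in \cite[Section 3]{Si}, the surface in the shell consists of annular sheets close to planes through $\xi$. Each sheet is a graph outside a union of small discs.

By Lemma \ref{density}, the number of sheets, counted with multiplicity, is one if $\xi\notin\Gamma$. If $\xi\in\Gamma$, the number for the double is less than three. It is also odd, since the sheets not containing the boundary arcs come in pairs. So there is again a single sheet.

Choose a circle of radius between $0.6r$ and $0.9r$ that avoids the projections of the small discs and on which the curvature is controlled by its average. The surface is cut along the graph of a function $u$ over this circle, with
\begin{equation}\label{cut}
\frac{|u|}{r}+|Du|\le\eta,\qquad r\int|D^2u|^2\,d\mathcal H^1\le C\int_{\Sigma_k\cap(B_{2r}\setminus B_{r/2})}|\sff_k|^2+Cr .
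\end{equation}
In the boundary case the plane is chosen to contain the line, and $u$ is odd. Let $\Sigma_k'$ be the inner piece of $\Sigma_k$, which contains $\Sigma_k\cap B_{r/2}$.

\smallskip
\emph{Step 3: no handle collapses.} By \eqref{cut}, the Cauchy data of $u$ extend outwards to a compactly supported function whose graph has arbitrarily small energy, provided that $\eta$ and $r$ are small. The extension can be taken odd in the boundary case.

Attach this graph, or half of it, to $\Sigma_k'$ and smooth the junction. If $\Sigma'_k$ had positive genus, we would obtain a surface as in Corollary \ref{line} with energy arbitrarily close to $\cW(\Sigma_k')$. This contradicts $m_\cg<e_1$. Hence $\Sigma_k'$ is a disc.

\smallskip
\emph{Step 4: decay of the curvature.} Replace $\Sigma_k'$ by the biharmonic graph of Lemma \ref{biharm}. In the boundary case that function is odd, so after applying $T^{-1}$ the new surface still spans $\Gamma$. It is an immersed surface of genus $\cg$, and after smoothing it is a competitor.

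The two discs have the same Cauchy data along the cut. By Gauss--Bonnet their total Gauss curvatures differ by at most $2\int_{\Gamma\cap B_{2r}}|\vec k|\le Cr$. Since the sequence is minimizing, \eqref{cut} yields
\begin{equation}\label{hole}
\omega(B_{r/2})\le C\,\omega(\overline B_{2r}\setminus B_{r/2})+Cr .
\end{equation}
Letting $r\to0$ shows that $\omega$ has no atoms.

Consequently there is $r_0>0$ such that Lemma \ref{graphs} applies, for large $k$, in each ball of radius less than $r_0$ which is centred on $\Gamma$ or disjoint from $\Gamma$. Replacing each of the discs that the lemma provides, we obtain \eqref{hole} in these balls with uniform constants. Hole filling then gives, for some $\delta\in(0,1/2)$,
\begin{equation}\label{decay}
\omega(B_r(x))\le Cr^{2\delta}\qquad\text{for all }x\text{ and }r .
\end{equation}

By \cite[Section 3]{Si}, applied to the doubles at boundary points, \eqref{decay} implies that $V$ is locally a finite union of graphs of class $C^{1,\delta}\cap W^{2,2}$. By Lemma \ref{density} there is only one graph. So $V$ is an embedded surface $\Sigma$ with boundary $\Gamma$.

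For large $k$, the surface $\Sigma_k$ is a graph over $\Sigma$ outside finitely many small topological discs. Hence $\Sigma$ is diffeomorphic to $\Sigma_\cg$. Graphs of class $C^1\cap W^{2,2}$ can be approximated in these norms by smooth graphs with the same boundary. It follows that $\cW(\Sigma)=m_\cg$, and that $\Sigma$ minimizes among such surfaces.

\smallskip
\emph{Step 5: smoothness.} Write $\Sigma$ locally as the graph of a function $u$ over a smooth domain, with smooth Dirichlet data on the part of the boundary lying under $\Gamma$. Put
\[
v=\sqrt{1+|Du|^2},\qquad a=\frac1v\Big(I-\frac{Du\otimes Du}{v^2}\Big),\qquad h=vH .
\]
Then $a^{ij}u_{ij}=2H$. For every localized $\psi\in W^{2,p}$, $p>2$, vanishing on that part of the boundary, the first variation gives
\begin{equation}\label{EL}
\int h\,\dv(aD\psi)+\int\frac{H^2}{v}\,Du\cdot D\psi=0 .
\end{equation}
In other words, $\int h\,a^{ij}\psi_{ij}=\int f\cdot D\psi$ with $|f|\le C|D^2u|^2$.

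By \eqref{decay} and Adams' trace inequality \cite[Section 4.7]{Zi}, the right side is at most $C\|\psi\|_{W^{2,q}}$ for some $q<2$. The coefficients $a^{ij}$ are continuous. We may therefore solve the Dirichlet problem for $a^{ij}\partial_{ij}$ with arbitrary smooth right side, with $W^{2,q}$ estimates, and use a cutoff of the solution as a test function. By duality, $h\in L^p$ locally up to the boundary, where $p=q'>2$. Hence $u\in W^{2,p}$.

Now $f\in L^{p/2}$, and the same argument improves $1/p$ to $2/p-1/2$. After finitely many steps $u\in W^{2,p}$ for all $p<\infty$. Then \eqref{EL} says that $h$ is the weak solution of $\dv(aDh)=\dv(H^2Du/v)$ with zero boundary values. Schauder estimates, applied alternately to $h$ and to $u$, give $u\in C^\infty$ up to the boundary.
\end{proof}

\subsection{Boundary data admitting minimizers}\label{data}
If $\va(\Gamma)\le6\pi-\pi^2$, then $e_1+2\va(\Gamma)\le8\pi$. For such curves Proposition \ref{exist} applies as soon as $m_1(\Gamma)<e_1$.

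\begin{proof}[Proof of Theorem \ref{thm2}(i)]
The Douglas--Rad\'o disc spanning $\Gamma$ is smooth up to the boundary \cite{DHT}. An interior branch point would have density at least $2$, and a boundary branch point would have density at least $3/2$. So, by Lemma \ref{density}, the disc is immersed.

Since $\Gamma$ is not planar, this minimal disc has an interior point that is not umbilic. Theorem \ref{sum} then gives a surface of genus one spanning $\Gamma$ with energy less than $e_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We use a minimal surface with unbounded planar boundary, of the type studied by Lundberg and Weitsman \cite{LW}. Fix $1<p\le3-\pi/2$. On $\{\operatorname{Re}z\ge1\}$ consider the map $(f,u)$ with values in $\C\times\R$ given by
\[
f(z)=z^p-\frac{\bar z^{\,2-p}}{p(2-p)},\qquad u(z)=2(\operatorname{Re}z-1).
\]
It is harmonic and satisfies $f_z\,(\bar f)_z+u_z^2=0$, so it is a minimal immersion. It is not flat. Moreover $f$ is a local diffeomorphism, because $|f_z|>|f_{\bar z}|$.

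The boundary lies in the plane $\{u=0\}$. Its tangent vector is
\[
ipz^{p-1}\big(1+p^{-2}|z|^{2-2p}\big),
\]
so it is a concave arc of total curvature $(p-1)\pi$.

By Theorem \ref{sum}, a modification in a compact part of the interior produces a surface of genus one with energy $e_1-\eta$, for some $\eta>0$.

For large $T$, multiply $u$ by a cutoff that equals $1$ for $|z|\le T$ and $0$ for $|z|\ge2T$. Rescale the domain by $T^{-1}$ and the target by $T^{-p}$. In the transition region $f$ then converges smoothly to $z^p$, while the height is $O(T^{1-p})$. The cutoff therefore costs $O(T^{2-2p})$, which is less than $\eta$ for large $T$.

The surface is now planar for $|z|\ge2T$, and there it is close to a sector of opening $p\pi<2\pi$. Truncate it in this region along a locally convex arc that joins the two branches of the boundary smoothly. The result spans a planar Jordan curve $\Gamma$ of total curvature at most
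\[
2\pi+2(p-1)\pi=2p\pi\le6\pi-\pi^2,
\]
and $m_1(\Gamma)<e_1$. Proposition \ref{exist} applies, and $p$ can be taken arbitrarily close to $1$.
\end{proof}

\appendix
\section{Useful results}

\begin{thm}[\cite{MN,AMN,Zh}]\label{minmax}
Let $\Phi$ be an $L^1$-continuous map from a closed $5$-ball to the sets of finite perimeter in $\S^3$. Suppose that $\Phi$ maps the boundary into $\mathfrak B$ with non-zero degree. Then $\sup\Per\Phi\ge2\pi^2$.
\end{thm}

\noindent In \cite{MN,AMN} the domain is $I^4\times I$. The bottom and the top are mapped to the trivial cycle, and $\Phi(x,t)=B_{\pi t}(Q(x))$ for $x\in\partial I^4$, where $\deg Q\ne0$. Any boundary map of non-zero degree can be brought into this form by a homotopy in $\mathfrak B$, where perimeters are at most $4\pi$. The hypothesis of no concentration of mass made in those papers is removed by Zhou's discretization theorem \cite{Zh}.

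\begin{lemma}[{\cite[Lemma 2.1]{Si}}]\label{graphs}
For every $\beta>0$ there is $\varepsilon_0>0$ with the following property. Suppose that a surface has no boundary in $B_r$, that its area in $B_r$ is at most $\beta r^2$, and that $\int_{B_r}|\sff|^2\le\varepsilon^2\le\varepsilon_0^2$. Then its part in $B_{r/2}$ is covered by at most $C\beta$ topological discs contained in the surface. Outside disjoint subdiscs of total diameter at most $C\varepsilon^{1/2}r$, each of them is the graph over a plane of a function $u$ with $|u|/r+|Du|\le C\varepsilon^{1/6}$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.2]{Si}}]\label{biharm}
Let $u$ be defined near a circle of radius $r$, with $|Du|\le1$. The biharmonic function $w$ on the enclosed disc with the same Cauchy data satisfies
\[
\int|D^2w|^2\le Cr\int|D^2u|^2\,d\mathcal H^1,
\]
where the last integral is taken over the circle.
\end{lemma}

\begin{thm}[{\cite[Theorem 1.3 and its proof]{BK}}]\label{sum}
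Let $x$ be a non-umbilic interior point of a smooth immersed surface $\Sigma\subset\R^3$ of finite energy. By inserting an inverted Clifford torus in an arbitrarily small neighbourhood of $x$, one obtains a smooth immersed surface with one more handle and with energy strictly less than $\cW(\Sigma)+e_1$.
\end{thm}

\end{document}
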